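# Higher-Order Ground Reducibility and the First-Order Theory of Pattern Encompassment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern is ground reducible if each of its closed instances has a subterm matching one of finitely many given patterns. For first-order terms this property is decidable by Plaisted's theorem, and it is EXPTIME-complete. We prove that it is decidable, and 2-EXPTIME-complete, for higher-order patterns over arbitrary finite simply-typed signatures. The patterns may repeat existential variables, and they may require or forbid occurrences of bound variables. We then decide the full first-order theory of closed λ-terms with pattern equations, regular constraints, and predicates stating that a term contains an instance of a pattern. The main step shows that subterms with many free variables can be exempted from all disequality constraints without changing solvability.

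## 1. Introduction

Programs and rewrite systems over syntax with binders are commonly written with higher-order patterns [Miller 1991; Nipkow 1991]. Many questions about such systems are negative. Which terms match no clause? Which terms are in normal form? Can evaluation get stuck? Momigliano and Pfenning [2003] answered the first question for linear patterns, by adding labels which say that a bound variable must, or must not, occur.

The other two questions concern every subterm of a term. Their classical form is *ground reducibility*: does every closed instance of a given pattern contain a redex?

With binders, two kinds of constraint interact. Excluding the pattern $\mathit{lam}\,(\lambda x.\,E)$ everywhere demands that each bound variable be used, so a subterm may inherit unboundedly many obligations. Excluding $\mathit{pair}\ E\ E$ demands that certain subterms be different. The standard way of controlling the first constraint is to identify variables, and this creates the equalities that the second forbids.

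Our solution uses the free variables themselves. A subterm with many free variables has factorially many permuted copies. We show that these suffice to repair all the disequations in which the subterm takes part. This separates the two constraints and gives the following results.

1. Ground reducibility for higher-order patterns is 2-EXPTIME-complete (Theorem 7.1).
2. The first-order theory of pattern equations, encompassment predicates and regular constraints is decidable (Theorem 8.4).

Neither result assumes linearity, full application, inhabited types, or a bound on the order of the signature.

Section 2 reviews earlier work and states the problems. Section 3 introduces a language of local conditions on terms, and Section 4 uses it to define grammars with binders. Section 5 proves the relaxation theorem, from which Section 6 derives an emptiness algorithm. Sections 7 and 8 prove the two main results, and Section 9 concludes.

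## 2. Preliminaries and Related Work

For first-order terms, ground reducibility was proved decidable by Plaisted [1985] and by Kapur, Narendran and Zhang [1987]. It underlies tests of sufficient completeness and proofs by consistency [Jouannaud and Kounalis 1989]. Comon and Jacquemard [2003] proved it EXPTIME-complete, using automata with disequality constraints. Creus et al. [2016] combined such constraints with rules that copy subterms. Our grammars add binding to that combination.

Three decidable theories are close to ours.

- Caron, Coquidé and Dauchet [1993] treat unary encompassment predicates on first-order terms.
- Comon and Delor [1994] treat first-order equations with regular constraints.
- Lugiez [1995] treats arbitrarily quantified equations between higher-order patterns. He also proves that second-order complement problems are undecidable without the pattern restriction.

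Theorem 8.4 allows the atoms of all three theories in one formula. We know of no earlier decision procedure for higher-order ground reducibility.

Requiring bound variables to be used leads to implicational relevance logic. Kripke [1959] decided this logic, and Schmitz [2016] proved it 2-EXPTIME-complete. Our lower bound is a direct reduction from Schmitz's theorem. Our upper bound uses the shortening argument of Rackoff [1978], applied to a branch of a tree as in Demri et al. [2013]. As Schmitz does, we dispose of surplus variables by means of binders nearer the root. The new problem is to do so while preserving disequations.

We now fix the definitions. Signatures are finite and simply typed. Terms are canonical (β-normal and η-long) and are identified up to α-conversion. A *pattern* has no free ordinary variables, and each of its existential variables is applied to distinct bound variables. An existential variable may occur several times. We write $t[\bar M]$ for the *instance* of $t$ obtained by capture-avoiding substitution and normalization. The terms $\bar M$ may have free variables.

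In a *labelled pattern*, each argument place of an existential variable carries $1$, $0$ or $u$. In an instance, the corresponding abstracted variable must occur in the substituted term, must not occur, or is unrestricted, respectively. These are the labels of Momigliano and Pfenning. An ordinary pattern has label $u$ everywhere.

**Definition 2.1.** Let $l$ be a labelled pattern of atomic type. A term $M$ *encompasses* $l$, written $\mathrm{enc}_l(M)$, if a subterm of $M$ is an instance of $l$. Variables bound above that subterm count as free in it. A labelled pattern $t$ is *ground reducible* by a finite set $L$ of such patterns if every closed instance of $t$ encompasses a member of $L$.

**Example 2.2.** The redexes of the untyped λ-calculus for β, η and surjective pairing are described by

$$\mathit{app}\,(\mathit{lam}\,(\lambda x.\,E\,x))\,F,\qquad \mathit{lam}\,(\lambda x.\,\mathit{app}\ E\ x),\qquad \mathit{pair}\,(\mathit{fst}\ E)\,(\mathit{snd}\ E).$$

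Avoiding the second pattern imposes occurrence conditions. Avoiding the third imposes disequations between open terms.

A *colouring* $\mathrm{col}$ is a finite deterministic bottom-up tree automaton that skips abstractions and reads a variable only through its type. Several colourings can be combined into one by a product construction.

**Definition 2.3.** The *theory of pattern encompassment* consists of the true first-order sentences built from atoms

$$s=t,\qquad \mathrm{enc}_l(s),\qquad \mathrm{col}(s)=e,$$

where $s,t$ are patterns. Quantifiers bind their existential variables and range over closed terms. The variables of $l$ are local to its atom. The signature and the colouring are part of the input.

We use the following theorem of Miller [1991]. Solvability of a finite system of pattern equations is decidable, and a solvable system has a computable most general unifier whose values are patterns.

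## 3. Flat Terms and Views

We first remove bound variables of function type. Only subexpressions of the types in the input are relevant. For each such type $A=A_1\to\cdots\to A_m\to a$, introduce a new atomic type $[A]$, and put

$$A^\circ=[A_1]\to\cdots\to[A_m]\to a .$$

Give a constant of type $A$ the type $A_1^\circ\to\cdots\to A_m^\circ\to a$, and add a constant

$$@_A:[A]\to A_1^\circ\to\cdots\to A_m^\circ\to a .$$

Retype ordinary variables from $A$ to $[A]$, and existential variables from $A$ to $A^\circ$. Replace each $x\,\bar M$ by $@_A\,x\,\bar M$, leaving the argument lists of existential variables as lists of variables.

This translation takes polynomial time and is a bijection on canonical terms of corresponding types. It commutes with instantiation, and it preserves free variables and subterms of the original atomic types. Colourings carry over directly.

We therefore work with *flat* terms. There are *name sorts* $[A]$, which have no constructors, and *term sorts*, which have no ordinary variables. Ordinary variables are now called *names*. A term has the form $\lambda\bar x.N$, and its *body* $N$ is a name or a constant applied to terms. Encompassed patterns have term sorts. Permutations of names always preserve sorts.

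A *path* is a sequence of pairs $(c,i)$, each selecting an argument of a constant. The *view* $M/p$ is given by

$$M/\varepsilon=M,\qquad (\lambda\bar x.\,c\,M_1\cdots M_r)/(c,i)p=(\lambda\bar x.M_i)/p,$$

and is undefined otherwise. A view thus retains all the binders on its path.

A pattern is *flexible* if its body is headed by an existential variable, and *rigid* otherwise. The *skeleton* of $t$ is the set of paths $p$ for which $t/p$ is rigid. Up to renaming, the atomic-type subterms of $t[\bar M]$ are the bodies of its views at skeleton paths, together with the atomic-type subterms of the $M_i$.

There are three kinds of *local atom* about views $U,V$.

- A *head atom* says that the body of $U$ is headed by a given constant, or is the $j$th abstracted name.
- An *occurrence atom* $\mathrm{occ}_j(U)$ says that the $j$th abstracted name occurs in the body.
- An *equation* has the form $U\bar y=V\bar z$, with both sides of atomic type. Each of $\bar y,\bar z$ is a repetition-free list of fresh names. The two lists may overlap.

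An atom is false if one of its views is undefined. A local literal is *safe* unless it is an unnegated equation.

**Lemma 3.1 (Decomposition).** Substitute patterns for the variables of a local atom. Unless the result is a truth value, it is effectively equivalent to:

1. a head atom, if the original is a head atom;
2. a disjunction of occurrence atoms, if the original is an occurrence atom;
3. a conjunction of head atoms, negated occurrence atoms and equations, if the original is an equation.

In particular, safe literals become positive combinations of safe literals.

*Proof.* Follow a path $p$ in a pattern $t$. There are three outcomes.

- (a) The path meets a wrong head, and the view is undefined.
- (b) It ends in the skeleton.
- (c) It splits as $qp'$ with $t/q=\lambda\bar w.E\,\bar x$. The view is then $\lambda\bar w\bar v.(E/p')\,\bar x\,\bar v$.

In case (a) the atom is false. In case (c), a head or occurrence atom is false or becomes an atom of the same kind about $E/p'$. In case (b), a head atom is decided. An occurrence atom is then true if the name is a leaf of $t/p$. Otherwise it is the disjunction of the atoms $\mathrm{occ}_j(E)$ over the places where the name is passed.

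For an equation, compare heads and descend into the arguments while both sides are rigid, opening corresponding binders with the same fresh names. If one side is a view of an existential variable and the other is rigid, emit the required head atom and descend in the same way. What remains are equations between views of existential variables. Unless both original sides fell under (c), each of these equations has a side with empty path.

Finally, $E\bar y=(E/p)\bar z$ is false for $p\ne\varepsilon$, by size. The equation $E\bar y=E\bar z$ is equivalent to $\bigwedge_{y_j\ne z_j}\neg\mathrm{occ}_j(E)$. We always make these two simplifications. ∎

To *lift* a pattern over $\bar x$, prefix it by $\lambda\bar x$ and give every existential variable $\bar x$ as additional first arguments, labelled $u$.

**Lemma 3.2 (Matching).** Being an instance of a labelled pattern is expressed by a polynomial-size conjunction of local atoms and negated occurrence atoms. The same holds for tuples of patterns, and for the statement that the body of a view is an instance. The negations are disjunctions of safe literals.

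*Proof.* Use head atoms for the skeleton. At each flexible view $\lambda\bar w.E\,\bar x$, state the labels and forbid the names of $\bar w$ outside $\bar x$. Relate any two occurrences of $E$ by an equation that identifies corresponding arguments. For the statement about bodies, first lift the pattern over the binders of the view. ∎

## 4. Pattern Grammars

**Definition 4.1.** A *pattern grammar* has finitely many nonterminals of atomic type, a start symbol, and finitely many rules of two kinds.

- A rule $X\leftarrow\mathit{name}$ generates all names of the sort of $X$.
- A rule $X\leftarrow t(X_1,\dots,X_r)\ \text{if}\ \varphi$ has a rigid pattern $t$ of atomic type, with existential variables $E_1,\dots,E_r$. Its condition $\varphi$ is a conjunction of disjunctions of safe literals about the result. The rule generates $t[\bar M]$ if this term satisfies $\varphi$ and each $X_i$ generates the body of $M_i$.

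The grammar is *nonempty* if its start symbol generates a closed term.

Generated sets are closed under permutations of names, so the choice of bound names in a body does not matter.

We next compile away every condition except disequations between different premises.

**Definition 4.2.** In a *normal grammar*, nonterminals may have function types $\bar\tau\to a$, where $\bar\tau$ lists name sorts. The rules are:

- **(N)** Generate any name of a given sort.
- **(A)** From $M$ generated by $Y$ and a name $y\in FV(M)$ of a given sort, generate $\lambda y.M$.
- **(P)** From $M_i$ generated by $Y_i$, generate $t[\bar M]$, subject to disequations $(M_i/p)\bar y\ne(M_j/q)\bar z$ with $i\ne j$. Here $t$ is any pattern whose existential variables are exactly $E_1,\dots,E_r$.

Let $\Pi$ be a suffix-closed set containing $\varepsilon$ and the paths in the disequations. The grammar has *measure* $n\ge2$ if it has at most $2^n$ rules and nonterminals, and $n$ bounds $|\Pi|$, the size of the signature, the size of each pattern and type, and the number of disequations in a rule.

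**Lemma 4.3 (Normalization).** A pattern grammar of size $m$ can be converted in exponential time into an equivalent normal grammar of measure polynomial in $m$.

*Proof.* The new nonterminals are triples $(X,\bar\tau,\Phi)$, where $\Phi$ is a set of safe literals. Such a triple is to generate the terms $\lambda\bar x.N$ that satisfy $\Phi$, where $\bar x$ has sorts $\bar\tau$ and $X$ generates $N$. We start from $(S,\varepsilon,\emptyset)$ and construct only reachable triples.

A place of $\bar\tau$ is *idle* in a head or occurrence literal that does not refer to it. It is idle in a disequation that gives it the same name on both sides.

*Case 1: there is a first place, and it is idle in all literals of $\Phi$ other than $\pm\mathrm{occ}_1$ at the empty path.* Remove those exceptional literals and delete the first place from the others. This gives a triple $Y$. Add an (A) rule from $Y$, unless $\neg\mathrm{occ}_1$ was required. Add the (P) rule with pattern $\lambda x\bar x'.E\,\bar x'$ from $Y$, unless $\mathrm{occ}_1$ was required.

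*Case 2: otherwise.* For each rule $X\leftarrow t(\bar X)$ if $\varphi$, lift $t$ over $\bar x$. Extend the literals of $\varphi$ so that the places of $\bar\tau$ are idle in them. In all possible ways, choose one literal from each clause, add $\Phi$, decompose each literal through the lifted pattern, and choose a disjunct of each result.

Each choice yields sets $\Phi_i$ of literals about $E_i$ alone, and disequations between different variables. Add the corresponding (P) rule, whose $i$th premise is the triple formed from $X_i$, the argument sorts of the lifted $E_i$, and $\Phi_i$.

For a rule $X\leftarrow\mathit{name}$, evaluate $\Phi$ on each projection $\lambda\bar x.x_j$ and on $\lambda\bar x.y$ with $y$ free. Generate those that satisfy it by (P) rules, using an auxiliary (N) rule for $y$.

Correctness follows from Lemma 3.1, by induction on the size of the body and then on the number of places.

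For the size bound, let $\Pi_0$ consist of all factors of paths in the original conditions and patterns, and let $d$ bound their lengths. Put $\Pi=\Pi_0\Pi_0$. This set is suffix-closed and has polynomial size.

Follow a literal through successive applications of Case 2. The patterns used there are headed by constants, so the procedure of Lemma 3.1 has the following properties.

- A disequation passes at most one disequation to the sets $\Phi_i$, and that one has shorter paths. Its other descendants there are head literals with paths in $\Pi$ and occurrence literals with empty path.
- A descendant of a head literal has a shorter path.
- A descendant of an occurrence literal has a shorter or empty path.

Hence each $\Phi$ has at most $m(d+1)$ disequations. After $3d+2$ applications, the only descendants of a literal are occurrence literals with empty path.

A place is idle in every literal introduced after the place was created. It stays idle in their descendants, because the lifted pattern passes its name to the same argument of every $E_i$ and uses it nowhere else. The oldest places come first, so Case 1 removes each place after at most $3d+2$ further applications of Case 2. Therefore $|\bar\tau|\le m(3d+3)$.

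There are thus polynomially many possible head and occurrence literals. Every triple and every rule has a description of polynomial length, which gives the bound. ∎

## 5. The Relaxation Theorem

Fix a normal grammar of measure $n$. Put

$$k=n^2+n,\qquad B=nb,\qquad \ell=2^nB^n(2k+1)^n,$$

where $b$ is the least integer satisfying

$$b\ge2n^2\quad\text{and}\quad b!>2n(\ell+n+1).\tag{1}$$

Since $\log\ell=O(n\log(nb))$, both $b$ and $B$ are polynomial in $n$, and $\ell$ is singly exponential.

A *derivation* is a finite tree of rule applications. A node $w$ has a value $M_w$, and an (A) node records its abstracted name. A derivation is *successful* if it derives a closed term from the start symbol.

**Definition 5.1.** A node is *wide* if its value has at least $B$ free names. At each wide node, mark the root of the body of its value. Marks are copied along with terms into the values above. A term is *thick* if it contains a mark, and *thin* otherwise. A node is thick or thin according to its value.

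A *relaxed derivation* is defined like a derivation, except that a disequation is violated only when both sides are defined, thin and equal. A disequation holds *exactly* if it holds after erasing marks.

Every derivation, once marked, is a relaxed derivation. Each premise is copied into its conclusion, so a node with a thick child is thick.

A *test* is a pair $(p,u)$, where $p\in\Pi$ and $u$ is a term. A term $M$ *passes* it unless $M/p=u$.

**Lemma 5.2 (Dependence).** Replace $M_w$ by a variable term $M$ with the same type and free names, and recompute the values above. A disequation at a proper ancestor of $w$ has at most one side that depends on $M$, and it is of one of three kinds.

- It is *constant*: neither side depends on $M$.
- It is *far*: one side contains a copy of $M$ and, with marks erased, is an injective function of $M$.
- It is *near*: for a fixed nonempty $p\in\Pi$, one side is defined exactly when $M/p$ is, and is an injective, mark-preserving function of $M/p$.

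At most $n^2$ disequations are near. The same classification applies to tests on the root value.

*Proof.* The two sides refer to different premises, so only one can depend on $w$. Follow its path down the derivation towards $w$.

If the remaining path becomes empty, the disequation is far. An (A) node passes the path on unchanged. At a (P) node, let $E$ be the variable leading to $w$, and use the three cases in the proof of Lemma 3.1. Case (a) is constant. Case (b) is far if the subpattern contains $E$, and constant otherwise. Case (c) is constant unless the path enters $E$, in which case we continue with a suffix. If we reach $w$ with a nonempty path, the disequation is near.

Abstracting a fixed name is injective. So is substituting for a variable that occurs in a fixed pattern. This proves the claims of injectivity.

A rule with disequations has at least two existential variables, so its pattern is rigid and consumes a letter of the path. Paths in $\Pi$ have length less than $n$. Near disequations therefore belong to the lowest $n$ ancestors that carry disequations. ∎

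Consequently, a nonconstant disequation amounts to at most one test on $M$, in the relaxed sense and in the exact sense. A far disequation excludes at most one value. In the relaxed sense it excludes no thick value.

The next lemma is the linear-algebra argument for skew Bollobás inequalities and representative families [Lovász 1977; Frankl 1982; Marx 2009]. A subset of a set $F$ of terms *$s$-represents* $F$ if every set of at most $s$ tests passed by a member of $F$ is passed by a member of the subset.

**Lemma 5.3 (Tests).**

1. Let $T_1,\dots,T_m$ be sets of at most $s$ tests. If $M_i$ passes $T_i$, and $M_j$ does not pass $T_i$ whenever $i<j$, then $m\le(s+1)^n$.
2. A finite set $F$ has an $s$-representing subset of size at most $(s+1)^n$. Given equality tests on views, it can be found in time polynomial in $|F|$ and $(s+1)^n$.

*Proof.* Number the relevant terms, and the value "undefined", by distinct integers $\#u$. Map $M$ to the point $\xi(M)=(\#(M/p))_{p\in\Pi}$. Then $M$ passes $T$ exactly when

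$$f_T=\prod_{(p,u)\in T}(\xi_p-\#u)$$

is nonzero at $\xi(M)$. These polynomials lie in a rational vector space of dimension at most $(s+1)^n$.

In (1), the matrix $f_{T_i}(\xi(M_j))$ is triangular with nonzero diagonal. For (2), choose members of $F$ whose evaluation functionals form a basis for the span of those of all members. ∎

For each node $w$ that is not wide, fix a permutation $\rho_w$ taking $FV(M_w)$ to a standard set that depends only on the number of names of each sort. Suppose each such node has a set $T_w$ of at most $2k$ tests, which its value passes. A proper descendant $w'$ *fits* $w$ if the two nodes have the same nonterminal and standard set, and $\rho_w^{-1}\rho_{w'}M_{w'}$ passes $T_w$.

**Corollary 5.4 (Repetition).** Among any $\ell+1$ nodes on a branch, none of them wide, some node fits a higher one.

*Proof.* More than $(2k+1)^n$ of them share a nonterminal and a standard set. Apply Lemma 5.3(1) to the terms $\rho_wM_w$ and the tests $\rho_wT_w$. ∎

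**Theorem 5.5 (Relaxation).** If there is a successful relaxed derivation, then there is a successful derivation.

*Proof.* Take a successful relaxed derivation with as few nodes as possible. We first show:

$(*)$ Every thick node has a wide node at distance at most $\ell$ below it, possibly itself.

A thick node that is not wide has a thick child. So if $(*)$ fails, there is a chain of $\ell+1$ thick nodes, none wide. Give each its near tests. By Corollary 5.4, some $w'$ fits some $w$. Replace the subderivation at $w$ by the permuted subderivation at $w'$. The free names are unchanged, the near tests are passed, and every far disequation has a thick side. This contradicts minimality.

We now make the disequations hold exactly, one at a time, treating children before parents. Each repair will leave the tree and the positions of all marks unchanged, so $(*)$ persists.

Suppose that a disequation $\delta$ at $v$ does not hold exactly. Then it has a thick side. Follow the path of that side down the derivation until it becomes empty or ends within the skeleton of a rule. In the first case the side is a copy of a thick value. In the second it contains a copy of a thick premise of that rule. In either case we find a thick node for which $\delta$ is far, with at most $n$ nodes carrying disequations strictly between it and $v$.

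By $(*)$, there is then a wide node $w$ for which $\delta$ is far, such that the proper ancestors of $w$, up to and including $v$, carry at most $n(\ell+n+1)$ disequations.

The value $M_w$ has a set $Z$ of $m\ge b$ free names of one sort. As $\rho$ ranges over the $m!$ permutations of $Z$, the terms $\rho M_w$ are pairwise distinct, even with marks erased. We look for $\rho$ such that, after applying it to the subderivation at $w$:

1. every disequation that is near for $w$ and held exactly still does;
2. every disequation at or below $v$ that is far for $w$ holds exactly.

Erase marks, and consider a test $(p,u)$ arising from the first requirement. If $M_w/p$ is undefined or contains no name of $Z$, every $\rho$ passes. Otherwise $\rho(M_w/p)=u$ determines the image of some name of $Z$, so the test excludes at most $m!/m$ permutations. Each disequation in the second requirement excludes at most one. By (1), the number excluded is at most

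$$n^2\,\frac{m!}{m}+n(\ell+n+1)<m!.$$

Apply one of the remaining permutations. Disequations with a thick side keep one. Any other disequation above $w$ held exactly and is constant or near, so it still holds. Those within the subderivation are preserved by permutation. The result is therefore a successful relaxed derivation.

Moreover, $\delta$ now holds exactly, and exactness can have been lost only at proper ancestors of $v$. Those are treated later, so the process ends in a derivation. ∎

## 6. The Emptiness Algorithm

It remains to decide whether a successful relaxed derivation exists. We first reduce the thin values to a finite supply, up to renaming. We then bound the height of the thick part.

**Lemma 6.1 (Thin Height).** Put $h=(k+1)(n+1)^\ell$. Suppose a thin value of $X$ passes a set $T$ of at most $k$ tests. Then some thin value of $X$ with the same free names passes $T$ and has a derivation, with no wide node, of height at most $h$.

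*Proof.* Take a smallest derivation of such a value, and a branch $w_0,w_1,\dots$ from its root. All its nodes are thin. By Lemma 5.2, $T$ and the disequations above $w_i$ impose at most $k+ni$ tests on $w_i$. At most $2k$ of these are near. Use the near tests to define fitting.

If $w_j$ fits $w_i$, its permuted value must be excluded by a far test, since otherwise the derivation could be shortened. Different indices $j$ give different permuted values. Otherwise two nodes on the branch would have the same nonterminal and values equal up to permutation, and we could again shorten. Hence at most $k+ni$ nodes fit $w_i$.

Now choose nodes greedily. A node is *covered* if it has been chosen or fits a chosen node, and we always choose the highest uncovered node. By Corollary 5.4, at most $\ell$ nodes are chosen. If $a_r$ nodes are covered after $r$ choices, the next choice has index at most $a_r$. Thus

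$$a_0=0,\qquad a_{r+1}\le(n+1)a_r+k+1,$$

and the branch has at most $h$ nodes. ∎

**Lemma 6.2 (Thin Representatives).** In time doubly exponential in $n$, we can compute sets $G(X)$ of thin values of $X$ with the following property. If a thin value of $X$ passes a set of at most $k$ tests, so does a member of $G(X)$ with the same free names. Each $G(X)$ is closed under permutations and is given by finitely many representatives.

*Proof.* Fix a pool of $B$ names of each sort. Put $s_j=k+n(h-j)$. For $0\le j\le h$ and each set $F$ of fewer than $B$ pool names, we compute a set $G_j(X,F)$. It will $s_j$-represent the thin values of $X$ that have free names $F$ and derivation height at most $j$.

Start with empty sets. To pass from $j$ to $j+1$, apply every rule to the stored terms, keep the thin results, and prune by Lemma 5.3(2).

For correctness, consider a thin derivation of height at most $j+1$ whose value passes at most $s_{j+1}$ given tests. If its last rule abstracts a name, rename that name into the pool. Each premise is subject to at most $s_{j+1}+n=s_j$ tests. The premises can therefore be replaced, one after another, by stored terms with the same free names. By Lemma 6.1, we may take $G(X)$ to be the closure of the sets $G_h(X,F)$ under permutations.

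The number of rounds and the number of terms considered are doubly exponential. The terms themselves may be larger, so we share their subterms. An atomic-type subterm of a thin value has fewer than $B+n$ free names, because up to renaming it is a name or lies in the skeleton of one rule application. Represent it by its list of free names, in order of first occurrence, and a pointer to a table entry for its permutation class.

An entry records the head, the entries of the argument bodies, and the coincidences among their name lists and binders. Two terms have the same entry exactly when they differ by a permutation. Rule applications, views and equality tests then take time polynomial in $n$ and the size of the table. ∎

A *reduced derivation* has leaves with values in the sets $G(X)$, and inner nodes that are relaxed rule applications with thick values.

**Lemma 6.3 (Reduction).** A successful relaxed derivation exists if and only if a successful reduced derivation exists.

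*Proof.* A reduced derivation expands to a relaxed one. Conversely, consider a thin node $w$ with thick parent $v$. Replacing $M_w$ by a thin value with the same free names leaves $v$ thick. The only disequations that can be violated are those at $v$ and those near for $v$. These impose at most $n+n^2=k$ tests on $w$. So we can replace the maximal thin subderivations, one at a time, by Lemma 6.2. A thin root is subject to no tests. ∎

The *outline* of a value records, for each $p\in\Pi$, that the view at $p$ is undefined, that it is thick, or the view itself if it is thin. A name is *visible* if it is free in one of these thin views.

By following its path, we see that a thin view comes from a view of a leaf, or from a subpattern of a rule filled with at most $n$ leaves, by renaming and abstraction. There are therefore at most

$$K=n^2B$$

visible names. Each thin view has polynomially many free and abstracted names. Hence reduced derivations have only doubly exponentially many outlines up to permutation.

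Since $\Pi$ is suffix-closed, inspection of the rules gives the following property.

**(O)** The outlines of the premises determine whether the relaxed disequations of a rule hold. If the result is thick, they also determine its outline, given the abstracted name in an (A) rule. This dependence commutes with permutations. Every visible name of the result is visible in a premise.

Put $W=nK+1$. The next lemma plays the role of contraction. It may have to replace different occurrences of a name by different names.

**Lemma 6.4 (Merging).** Let $M$ be the value of a reduced derivation. Suppose it has more than $W$ free names of sort $\tau$, and let $x$ be one of them that is not visible. Then some reduced derivation of the same size, from the same nonterminal, has the same outline and has free names $FV(M)\setminus\{x\}$.

*Proof.* By induction on the derivation. Its root is wide, hence an inner node. The new root will also be wide, since $W\ge B$.

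*Case (A).* The name $x$ is not visible in the premise. Apply the induction hypothesis there. The abstracted name still occurs.

*Case (P).* Choose a free name $y\ne x$ of $M$, of sort $\tau$, that is visible in no premise. This is possible because the premises have at most $nK$ visible names in total.

First remove $y$ from each premise $M_i$ that contains both $x$ and $y$. If some free name $z$ of $M$ of sort $\tau$ is absent from $M_i$, swap $y$ and $z$ in its derivation. Otherwise $M_i$ has more than $W$ names of sort $\tau$, and the induction hypothesis removes $y$. Neither operation changes the outline.

Next swap $x$ and $y$ in every premise that contains $x$. This swap also fixes the outlines of the other premises, in which neither name is visible. Thus all the outlines have undergone the same permutation, and the rule still applies by (O).

The result has lost $x$, still contains $y$, and has the same other free names as $M$. Its outline is the old one with $x$ and $y$ swapped. Neither name is visible in $M$, so the outline is unchanged. ∎

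We need Rackoff's argument in the following form. Consider a graph with at most $Q\ge1$ vertices, and let $T\ge1$. Each edge has a *guard* in $\{0,\dots,T\}^d$ and an *effect* in $\mathbb Z^d$ with entries at least $-1$. Fix an initial vector in $\mathbb N^d$ and a target in $\{0,\dots,T\}^d$. A walk is *adequate* if, as the effects are added, the current vector dominates the guard before each edge and dominates the target at the end.

**Lemma 6.5 (Rackoff).** By deleting closed subwalks, an adequate walk can be shortened to an adequate walk of length at most $(Q+T)^{4^dd!}$.

*Proof.* We prove the bound $L_d$, where $L_0=Q$ and $L_{d+1}=Q(T+L_d)^{d+1}+L_d$. The stated estimate follows by induction. For $d=0$, delete all cycles.

In dimension $d+1$, split the walk at the first point where a counter is at least $T+L_d$, or at the end if there is none. Before that point, delete the portions between repetitions of both vertex and vector. At most $Q(T+L_d)^{d+1}$ edges remain there. After that point, ignore the large counter and shorten to at most $L_d$ edges by induction. The ignored counter stays at least $T$. ∎

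**Lemma 6.6 (Thick Height).** A smallest successful reduced derivation has height at most $H$, for a computable $H$ doubly exponential in $n$.

*Proof.* By renaming, assume that the names abstracted at (A) nodes are distinct. Let $Av(w)$ be the set of names abstracted at proper ancestors of $w$. The root value is closed, so $FV(M_w)\subseteq Av(w)$.

Call a sort *ample* at $w$ if $Av(w)$ has at least $W$ names of that sort. On a branch, at most $nW$ nodes abstract a name whose sort is not yet ample. Cut the branch just below each of them, and discard the leaf. This leaves at most $nW+1$ segments, on each of which the ample sorts are constant.

Consider a segment whose top node $w$ has depth $i$. The *state* of a value consists of its nonterminal, its outline up to permutation, and its numbers of free names of the non-ample sorts. On the segment these numbers are below $W$, so there is a doubly exponential bound $Q$ on the number of states. The *vector* of a value counts its free names of the ample sorts.

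Read the segment upwards as a walk through states. A step from vector $v$ to vector $v'$ receives the guard $\min(v,W)$, taken componentwise, and the effect $v'-v$. The entries of this effect are at least $-1$.

Each step can be reused. Let $M$ be its original premise. Let $M'$ be the value of a reduced derivation with the same state and with a vector $u$ dominating the guard. Permute $M'$ so that its outline is that of $M$, and arrange its other names as follows.

- If $M'$ has at least as many names of a sort as $M$, make them include those of $M$, with the surplus fresh.
- Otherwise $M'$ has at least $W>K$ names of that sort. Make them a subset of those of $M$, including the name abstracted by this step if it has that sort.

By (O), the rule applies to $M'$ and the original sibling premises. The result has the original state of the parent, and its vector is at least $u+v'-v$.

The walk is adequate for the bottom vector, with the vector of $w$ as target and $T=W+i$. Suppose it is longer than $(Q+W+i)^{4^nn!}$. Shorten it by Lemma 6.5 and reuse the remaining steps. We obtain a reduced derivation, smaller than the one at $w$, whose value $M'$ has the same state and at least as many names of each ample sort.

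While $M'$ has more names of an ample sort than $Av(w)$ has, remove an invisible one by Lemma 6.4. Then permute $M'$ so that it has the outline of $M_w$ and

$$FV(M_w)\subseteq FV(M')\subseteq Av(w).$$

Substitute its derivation at $w$. Going upwards, each ancestor $a$ keeps its outline by (O), keeps all its old free names, and gains only names in $Av(a)$. Every rule therefore still applies, and the root value is still closed. This contradicts minimality.

A segment starting at depth $i$ thus has at most $(Q+W+i)^{4^nn!}$ edges. We iterate this estimate $nW+1$ times. Since $W$ is polynomial, the height is at most $(Q+W)^{2^{\mathrm{poly}(n)}}$, which is doubly exponential. ∎

**Theorem 6.7 (Emptiness).** Nonemptiness of pattern grammars is decidable in doubly exponential time.

*Proof.* Normalize the grammar and compute the sets $G(X)$. By Theorem 5.5 and Lemmas 6.3 and 6.6, it suffices to look for a successful reduced derivation in which every value has at most $H$ free names.

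The *summary* of a value consists of its nonterminal, its outline and its set of free names. By (O), rule applications can be carried out on summaries. Start from the summaries of the sets $G(X)$ and saturate up to permutation, keeping thick results with at most $H$ free names.

To enumerate the applications of a rule, we enumerate tuples of at most $n$ summaries up to simultaneous permutation. Besides its nonterminals, such a tuple is specified by:

- its tuple of outlines, which involves polynomially many names;
- for each of those names, the components in which it is free;
- for each sort and each nonempty set of components, the number of other names free in exactly those components.

The last item has at most $(H+1)^{n2^n}$ possibilities. The whole saturation therefore takes doubly exponential time. Accept if it produces a summary with the start symbol and no free names. ∎

## 7. Ground Reducibility

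**Theorem 7.1 (Ground Reducibility).** Ground reducibility of labelled higher-order patterns is 2-EXPTIME-complete. Hardness holds for linear, unlabelled patterns whose bound variables have atomic types.

*Proof.* Flatten $t$ and $L$. For each sort $a$, introduce a nonterminal $I_a$. Name sorts receive the name rule. For each constant $c$ with result sort $a$, add a rule for $I_a$ with the *generic pattern*

$$c\,(\lambda\bar x_1.E_1\bar x_1)\cdots(\lambda\bar x_r.E_r\bar x_r).$$

Its premises are the appropriate nonterminals $I$, and its condition says that the result is an instance of no member of $L$. By Lemma 3.2 this is a legal condition. By induction on terms, $I_a$ generates exactly the terms of sort $a$ that encompass no member of $L$.

Add a constant $\mathit{top}$ with a new result sort, and a start rule with pattern $\mathit{top}\ t$ and premises $I$. Its condition states the labels of $t$ and excludes instances of $L$ at every skeleton path of $t$. The grammar has polynomial size, and it is empty exactly when $t$ is ground reducible. Theorem 6.7 gives the upper bound.

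For hardness we use the theorem of Schmitz [2016]: it is 2-EXPTIME-hard to decide whether a simple type $A$ has a closed, constant-free inhabitant with no vacuous abstraction. Both β-reduction and η-expansion preserve this property, so canonical inhabitants suffice.

Flatten the empty signature with respect to $A$, and add $\mathit{top}:A^\circ\to o$. Let $L$ contain every pattern obtained from a generic pattern by omitting one argument of one $E_i$. A closed term avoids $L$ exactly when none of its abstractions is vacuous. Hence $\mathit{top}\,(\lambda\bar x.E\,\bar x)$ is ground reducible exactly when $A$ has no such inhabitant. The class 2-EXPTIME is closed under complement. ∎

**Corollary 7.2 (Sufficient Completeness).** Given a finite pattern rewrite system, a set of defined constants and a type, it is decidable in doubly exponential time whether every closed normal form of that type is free of defined constants.

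*Proof.* Let $L$ be the set of left-hand sides. Add nonterminals $J_a$ for normal forms that contain a defined constant. They use the rules of $I_a$, with either a defined head or one premise changed from $I$ to $J$. Apply Theorem 6.7, with a start rule as above. ∎

The constructors in this corollary need not be free, and the rules need not be left-linear.

## 8. The First-Order Theory of Pattern Encompassment

We prove decidability by quantifier elimination. A *global atom* is $\mathrm{enc}_l(U)$ or $\mathrm{col}(U)=e$, where $U$ is a view of a variable. It is false if the view is undefined. A *basic formula* is a Boolean combination of local and global atoms.

We first show that grammars can require encompassment as well as forbid it.

**Lemma 8.1 (Classes).** Given finite sets $P,N$ of labelled patterns, a sort $a$ and a colour $e$, one can construct a pattern grammar for the terms of sort $a$ and colour $e$ that encompass every member of $P$ and no member of $N$.

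*Proof.* Use a nonterminal for each sort, each colour and each subset $P'\subseteq P$. A name sort receives the name rule when $P'$ is empty and the colour is right.

For $R\subseteq P$ we define finitely many *frames*. A frame is a rigid pattern with some occurrence literals, such that every instance satisfying those literals encompasses all of $R$. The frames for $\emptyset$ are the generic patterns.

Given a frame $t$ for $R$, choose $l\in P\setminus R$ and a skeleton path $p$. Unify $t/p$ with a fresh copy of $l$, lifted over the binders of $t/p$. If there is a most general unifier $\theta$, then $t\theta$ is a frame for $R\cup\{l\}$. It retains the old literals and records the labels of $l$ at the corresponding paths.

For each frame for $R\subseteq P'$, add a rule for every distribution of $P'\setminus R$ among its existential variables and every assignment of colours to them that gives the required colour. The condition consists of the recorded literals and the exclusion of $N$ at all skeleton paths. These rules are sound by construction.

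Conversely, let $M$ have the required properties. For each $l\in P'$, choose a position in $M$ where an instance of $l$ occurs. Start with the generic pattern for the head of $M$. While an untreated position lies in the skeleton of the current frame, perform the corresponding unification. The term $M$ remains an instance, because the unifier is most general.

After at most $|P'|$ steps, each untreated position lies within the value of an existential variable. These values have smaller bodies than $M$, so induction completes the derivation. ∎

Call a conjunction *plain* if it consists of safe literals and of global literals about whole variables.

**Lemma 8.2 (Satisfiability).** It is decidable whether a plain conjunction has a closed solution. If it has one, a solution can be computed.

*Proof.* Try each assignment of colours consistent with the conjunction. Lemma 8.1 supplies a nonterminal for the global requirements on each variable. Combine these nonterminals by a start rule with a new tupling constant, whose condition consists of the safe literals. Apply Theorem 6.7. If a solution exists, find it by enumeration. ∎

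**Lemma 8.3 (Parameters).** Let $\psi(\bar E)$ be plain. Let $\delta_1,\dots,\delta_m$ be disequations, each between a view of $\bar E$ and a view of other variables $\bar F$. Then $\exists\bar E\,(\psi\wedge\bigwedge_i\delta_i)$ is effectively equivalent to a basic formula.

*Proof.* By induction on $m$. If $\psi$ is unsatisfiable, the formula is false. Otherwise compute a solution $\bar M$. Write $U_i(\bar E)$ for the view of $\bar E$ in $\delta_i$. The formula is equivalent to

$$\bigwedge_i\delta_i(\bar M,\bar F)\ \vee\ \bigvee_i\Bigl(\neg\delta_i(\bar M,\bar F)\wedge\exists\bar E\,\bigl(\psi\wedge U_i(\bar E)\ne U_i(\bar M)\wedge\bigwedge_{j\ne i}\delta_j\bigr)\Bigr),$$

where the disjunction ranges over the $i$ for which $U_i(\bar M)$ is defined. Indeed, when $\delta_i(\bar M,\bar F)$ fails, $\delta_i(\bar E,\bar F)$ says precisely that $U_i(\bar E)\ne U_i(\bar M)$.

Disequality with a fixed closed term is a disjunction of negated head atoms. After distributing these disjunctions, each remaining quantified formula has a plain part and $m-1$ disequations involving $\bar F$. ∎

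**Theorem 8.4 (Decidability).** After flattening, every formula of the theory of pattern encompassment is effectively equivalent to a basic formula. In particular, the theory is decidable.

*Proof.* Pattern equations are basic by Lemma 3.1. For a pattern $s$, the colour of an instance is determined by the colours of the substituted terms, and

$$\mathrm{enc}_l(s)\iff\bigvee_{G\text{ in }s}\mathrm{enc}_l(G)\ \vee\bigvee_{p\text{ in the skeleton of }s}(\text{the body of }s/p\text{ is an instance of }l).\tag{2}$$

By Lemmas 3.1 and 3.2, the right-hand side is a basic formula in which equations occur only positively. So all atoms of the theory are basic.

It suffices to eliminate $\exists\bar E$ from a conjunction of literals with further variables $\bar F$. First arrange that global literals concern whole variables. To do so, split on whether the view is defined, which is expressed by a head atom. If it is defined, name it by a new existential variable and an equation. We then proceed by induction on the number of positive encompassment literals.

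The unnegated equations form a pattern unification problem. To express a view $E/p$, equate $E$ with the most general linear pattern that has the path $p$, and use the variable at the end of that path. If the problem is unsolvable, the formula is false. Otherwise let $\theta$ be a most general unifier, with fresh variables in its range.

Let $\psi$ be the conjunction of the remaining literals. Let $\bar G$ be the variables of $\bar F\theta$, and let $\bar G'$ be the other variables of $\bar E\theta$. Our formula is equivalent to

$$\exists\bar G\,\bigl(\bar F=\bar F\theta\ \wedge\ \exists\bar G'\,\psi\theta\bigr).\tag{3}$$

Rewrite $\psi\theta$ by Lemma 3.1 and (2), expand its colour literals, and take a disjunctive normal form. Safe literals, colour literals and negative encompassment literals produce neither unnegated equations nor positive encompassment literals. A positive encompassment literal contributes to each disjunct either one such literal or only local literals.

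Hence each disjunct is plain, or has fewer positive encompassment literals than $\psi$. In the first case, move the literals that do not involve $\bar G'$ outside the quantifier and apply Lemma 8.3. In the second, apply the induction hypothesis. Thus $\exists\bar G'\,\psi\theta$ is equivalent to a basic formula $\chi(\bar G)$.

It remains to remove $\bar G$ from (3). By Lemma 3.2, the statement that $\bar F$ is an instance of $\bar F\theta$ is basic. When it holds, each $G$ in $\bar G$ is determined by an equation $F/q=\lambda\bar w.G\,\bar x$, for a fixed $F$ and path $q$. Any atom about $G/p$ can then be rewritten as an atom about $F/qp$. We renumber the argument places and, in equations, give fresh names to the additional, vacuous places. Rewriting $\chi$ in this way makes (3) basic.

A basic formula without variables is a Boolean combination of truth values, so sentences can be decided. ∎

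## 9. Conclusions

Ground reducibility remains decidable in the presence of binders, repeated existential variables and occurrence conditions. Its complexity rises from EXPTIME to 2-EXPTIME. The lower bound already arises from the obligation to use bound variables, and adding disequations does not raise the complexity further. Reducibility and irreducibility can also be combined with pattern equations under arbitrary quantifiers.

Our results concern simple types, with strictness understood as occurrence in the canonical form. They do not cover the unrestricted constructors of the full strict λ-calculus. An extension to dependent types would need restrictions, since inhabitation is undecidable there. We have also not analysed the cost of quantifier elimination for fixed quantifier prefixes.

## References

Caron, A.-C., Coquidé, J.-L., and Dauchet, M. 1993. Encompassment properties and automata with constraints. In *Proc. RTA*, LNCS 690.

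Comon, H. and Delor, C. 1994. Equational formulae with membership constraints. *Information and Computation* 112.

Comon, H. and Jacquemard, F. 2003. Ground reducibility is EXPTIME-complete. *Information and Computation* 187.

Creus, C., Gascón, A., Godoy, G., and Ramos, L. 2016. The HOM problem is EXPTIME-complete. *SIAM Journal on Computing* 45.

Demri, S., Jurdziński, M., Lachish, O., and Lazić, R. 2013. The covering and boundedness problems for branching vector addition systems. *Journal of Computer and System Sciences* 79.

Frankl, P. 1982. An extremal problem for two families of sets. *European Journal of Combinatorics* 3.

Jouannaud, J.-P. and Kounalis, E. 1989. Automatic proofs by induction in theories without constructors. *Information and Computation* 82.

Kapur, D., Narendran, P., and Zhang, H. 1987. On sufficient-completeness and related properties of term rewriting systems. *Acta Informatica* 24.

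Kripke, S. 1959. The problem of entailment (abstract). *Journal of Symbolic Logic* 24.

Lovász, L. 1977. Flats in matroids and geometric graphs. In *Combinatorial Surveys*. Academic Press.

Lugiez, D. 1995. Positive and negative results for higher-order disunification. *Journal of Symbolic Computation* 20.

Marx, D. 2009. A parameterized view on matroid optimization problems. *Theoretical Computer Science* 410.

Miller, D. 1991. A logic programming language with lambda-abstraction, function variables, and simple unification. *Journal of Logic and Computation* 1.

Momigliano, A. and Pfenning, F. 2003. Higher-order pattern complement and the strict λ-calculus. *ACM Transactions on Computational Logic* 4. arXiv:cs/0109072.

Nipkow, T. 1991. Higher-order critical pairs. In *Proc. LICS*.

Plaisted, D. 1985. Semantic confluence tests and completion methods. *Information and Control* 65.

Rackoff, C. 1978. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6.

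Schmitz, S. 2016. Implicational relevance logic is 2-ExpTime-complete. *Journal of Symbolic Logic* 81. arXiv:1402.0705.
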